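\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks[1]

\newcommand{\Pp}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\ONE}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Tails of exit times from unstable equilibria in any dimension}
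\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a small noise diffusion near a linearly unstable equilibrium of a $C^2$ vector field in $\R^d$. We find the exact asymptotics of the probability of an atypically long stay, jointly with the exit location. Stable and neutral directions, complex eigenvalues, Jordan blocks, resonances and degenerate noise are all allowed. In particular, we prove Mikami's conjecture on the tail exponent. For an isolated hyperbolic equilibrium we obtain asymptotics that are uniform over all longer times.
\end{abstract}

\section{Introduction}

A diffusion with noise of size $\eps$, started near an unstable equilibrium, typically leaves it after a time of order $L=\log\eps^{-1}$, see \cite{Kif81,Day95,Bak11}. Longer stays have polynomially small probability. On the line, Bakhtin and Pajor-Gyulai \cite{BPG19,BPG18} proved that the exit time $\tau$ satisfies $\Pp(\tau>\alpha L)=c\,\eps^{\alpha\lambda-1}(1+o(1))$ for fixed $\alpha>1/\lambda$, where $\lambda$ is the expansion rate and $c$ is explicit. In $\R^d$, Mikami \cite{Mik95} conjectured that
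\begin{equation}\label{eq:mikami}
\lim_{\eps\downarrow0}\frac{\log\Pp(\tau>\alpha L)}{\log\eps}=\mu(\alpha):=\sum_{i=1}^d(\alpha\operatorname{Re}\lambda_i-1)_+,
\end{equation}
where $\lambda_i$ are the eigenvalues of the linearization. We use the formulation recorded in \cite[Section 1]{BC21a}.

The strongest result known to us is due to Bakhtin and Chen \cite{BC21a}. They proved \eqref{eq:mikami} when the eigenvalues are real, simple and positive, the noise is nondegenerate, and the flow is linearized by a $C^5$ diffeomorphism. They found the constant in front of $\eps^{\mu(\alpha)}$ for domains that are boxes in the linearizing coordinates. Exit locations near such repellers are studied in \cite{BC21b}. Planar saddles are treated in \cite{BCPG22}, as part of the program on noisy heteroclinic networks that motivates these questions. All this work relies on a smooth linearization and concerns times $O(L)$.

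In this paper we remove both restrictions. We obtain the exact asymptotics for an arbitrary spectrum, with the smoothness assumed in \cite{BPG18}, for starting points near the stable manifold. For hyperbolic equilibria we also remove the upper bound on the time.

\bigskip

Here is the setting. Let
\begin{equation}\label{eq:SDE}
dX_t=b(X_t)\,dt+\eps\sigma(X_t)\,dW_t,\qquad X_0=x_0+\eps x,
\end{equation}
where $b\in C^2(\R^d;\R^d)$, $b(0)=0$, $\sigma$ is a Lipschitz matrix function, and $W$ is a Brownian motion of any dimension. Let $\cD\ni0$ be bounded and open, and let $\tau=\inf\{t:X_t\notin\cD\}$. If $\tau=\infty$, then $X_\tau$ denotes a fixed point of $\partial\cD$. Changing the coefficients away from $\overline\cD$, we assume that $\sigma,b,\nabla b,\nabla^2b$ are bounded. The flow of $b$ is $(S^t)$. We fix a point $x_0$ whose forward orbit stays in $\cD$ and converges to $0$ exponentially fast, for example $x_0=0$.

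Let $\rho_1>\dots>\rho_k>0$ be the distinct positive real parts of the eigenvalues of $A=\nabla b(0)$. We assume $k\ge1$ and put $\rho_{k+1}=0$, $1/\rho_{k+1}=\infty$. Let $\pi_j$ be the spectral projection for the eigenvalues with real part at least $\rho_j$, with $\pi_0=0$, and set
\[
E_j=\pi_j\R^d,\qquad d_j=\dim E_j,\qquad \Lambda_j=\tr A|_{E_j}.
\]
The strong unstable manifold $\cW_j$ consists of the points $z$ with $|S^{-s}z|=O(e^{-\beta s})$ for some, equivalently every, $\beta\in(\rho_{j+1},\rho_j)$. It is tangent to $E_j$ at $0$. It carries a measure and a function defined by
\begin{equation}\label{eq:m-Theta}
m_j(\Gamma)=\lim_{s\to\infty}e^{\Lambda_js}\,\mathrm{Leb}_{E_j}(\pi_jS^{-s}\Gamma),\qquad
\Theta_j(z)=\lim_{s\to\infty}e^{sA}(\pi_j-\pi_{j-1})S^{-s}z,
\end{equation}
where $\Gamma$ is relatively compact in the manifold topology. The limits exist by Lemma~\ref{lem:manifold}. They satisfy
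\begin{equation}\label{eq:scaling}
m_j(S^s\Gamma)=e^{\Lambda_js}m_j(\Gamma),\qquad \Theta_j(S^sz)=e^{sA}\Theta_j(z).
\end{equation}
For $z\in\cW_k\setminus\{0\}$, let $T(z)=\inf\{s\in\R:S^sz\notin\cD\}$ and $q(z)=S^{T(z)}z$. We use the following conditions.
\begin{itemize}
\item[(N)] $\Sigma=\int_0^\infty e^{-sA}\pi_k\sigma(0)\,(e^{-sA}\pi_k\sigma(0))^\top ds$ is positive definite on $E_k$.
\item[(E)] Every orbit in $\cW_k\setminus\{0\}$ leaves $\overline\cD$.
\item[(T)] Condition (E) holds, and there is $c\in(0,1)$ such that for all $z\in\cW_k\setminus\{0\}$,
\[
\dist(S^sq(z),\cD)\ge cs\quad(0\le s\le c),\qquad
\dist(S^{-s}q(z),\R^d\setminus\cD)\ge c(s\wedge1)\quad(s\ge0).
\]
\end{itemize}
Condition (N) says that the noise reaches every unstable mode. Condition (T) is transversality. It holds if $\cD$ is a $C^1$ domain which the orbits in (E) first leave transversally, and it holds for the boxes of \cite{BC21a}. Under (E), the measure $m_j$ is finite on $\{T>0\}$. We denote by $\nu_j$ the image of $m_j|_{\{T>0\}}$ under $q$.

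One more object is needed. There are invertible matrices $Q(s)$, $s\ge0$, with
\begin{equation}\label{eq:Q}
\dot Q(s)=\nabla b(S^sx_0)Q(s)-Q(s)A,\qquad Q(s)=I+O(e^{-cs}),
\end{equation}
see Section~\ref{sec:main}. We fix any such family, and let $\psi_j(x,\cdot)$ be the density on $E_j$ of the Gaussian vector
\[
\pi_jQ(0)^{-1}x+\int_0^\infty e^{-sA}\pi_jQ(s)^{-1}\sigma(S^sx_0)\,dW_s .
\]
If $x_0=0$, we may take $Q\equiv I$. Then the mean is $\pi_jx$ and the covariance is $\pi_j\Sigma\pi_j^\top$.

\begin{theorem}\label{thm:main}
Assume {\rm(N)} and {\rm(T)}. Let $1\le j\le k$ and $1/\rho_j<\bar\alpha<1/\rho_{j+1}$. There is $\kappa>0$ such that
\begin{equation}\label{eq:main}
\eps^{d_j}e^{\Lambda_jt}\,\E\big[F(X_\tau);\,\tau>t\big]
=\int_{\cW_j\cap\{T>0\}}F(q(z))\,\psi_j\big(x,\eps^{-1}e^{-tA}\Theta_j(z)\big)\,m_j(dz)+O(\eps^\kappa),
\end{equation}
uniformly over $1$-Lipschitz functions $F:\partial\cD\to[0,1]$ and over
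\begin{equation}\label{eq:range}
|x|\le\eps^{-\kappa},\qquad (1/\rho_j-\kappa)L\le t\le\bar\alpha L .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:power}
Assume {\rm(N)} and {\rm(T)}. If $1/\rho_j<\alpha<1/\rho_{j+1}$ and $r\in\R$, then, with the same uniformity in $x$ and $F$,
\[
\E\big[F(X_\tau);\,\tau>\alpha L+r\big]=\eps^{\mu(\alpha)}e^{-\Lambda_jr}\big(\psi_j(x,0)\,\nu_j(F)+O(\eps^\kappa)\big).
\]
For fixed $x$, conditionally on $\tau>\alpha L+r$, the pair $(\tau-\alpha L-r,X_\tau)$ converges in law to $\exp_{\Lambda_j}\otimes\,\nu_j/\nu_j(\partial\cD)$. Here $\exp_{\Lambda_j}$ is the exponential law with rate $\Lambda_j$.
\end{corollary}

\begin{corollary}\label{cor:mikami}
Assume only {\rm(N)} and {\rm(E)}, and fix $x$. Then \eqref{eq:mikami} holds for every $\alpha>0$. If $1/\rho_j<\alpha<1/\rho_{j+1}$ for some $j$, then $\eps^{-\mu(\alpha)}\Pp(\tau>\alpha L)$ stays between two positive constants.
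\end{corollary}

The second theorem has no upper bound on $t$. Its extra hypothesis is the following.
\begin{itemize}
\item[(H)] $A$ has no eigenvalue on the imaginary axis, the origin is the only point whose entire orbit lies in $\overline\cD$, and the matrix $[\sigma(0),A\sigma(0),\dots,A^{d-1}\sigma(0)]$ has rank $d$.
\end{itemize}

\begin{theorem}\label{thm:all}
Assume {\rm(H)} and {\rm(T)}. There are numbers $\Lambda^\eps=\Lambda_k+O(\eps)$ with the following property. For every $\alpha>1/\rho_k$ there is $\kappa>0$ such that
\begin{equation}\label{eq:all}
\sup_{t\ge\alpha L}\ \sup_{|x|\le\eps^{-\kappa}}\Big|\eps^{d_k}e^{\Lambda^\eps t}\,\E\big[F(X_\tau);\,\tau>t\big]-\psi_k(x,0)\,\nu_k(F)\Big|=O(\eps^\kappa),
\end{equation}
uniformly over $F$ as above. The bound on $\Lambda^\eps-\Lambda_k$ is sharp: if $\cD=(-1,1)$, $b(y)=\lambda y$ and $\sigma^2(y)=1+|y|$ on $\cD$, then $\Lambda^\eps=\lambda-\eps\sqrt{\lambda/\pi}+o(\eps)$.
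\end{theorem}

\begin{remark}
Let $d=1$, $x_0=0$, $\cD=(q_-,q_+)$. Then $\Theta_1$ is the linearizing map $f$ of \cite{BPG18}, and $\nu_1=|f(q_-)|\delta_{q_-}+|f(q_+)|\delta_{q_+}$. So Corollary~\ref{cor:power} contains Theorem 1.1 of \cite{BPG18}. Theorem~\ref{thm:all} shows that their asymptotics persists for all $t=o(1/\eps)$, and that this range is optimal under their assumptions.
\end{remark}

\begin{remark}
Theorem~\ref{thm:main} includes the critical times $t=L/\rho_j+O(1)$, at which complex eigenvalues can produce oscillations and Jordan blocks can produce powers of $L$. For $F=1$ and bounded $x$, the integral still dominates the error there. Indeed, $|\Theta_j(z)|\le C|z|$ near $0$, so the integrand is bounded below on $\{|z|\le L^{-d}\}$.
\end{remark}

\begin{remark}
For elliptic equations, $\Lambda^\eps$ is the principal Dirichlet eigenvalue, and its convergence to $\Lambda_k$ is due to Kifer \cite{Kif80}.
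\end{remark}

The proof of Theorem~\ref{thm:main} has two stages. First we show that, even on events of polynomially small probability, the diffusion can be replaced by a deterministic orbit with a Gaussian initial condition. For this we attach a Gaussian test function to each orbit that solves a two-point boundary value problem, apply It\^o's formula, and integrate over the orbits. Then we transport the Gaussian law by the flow. Theorem~\ref{thm:all} follows from a spectral gap for the killed semigroup.

Several ingredients have antecedents. The boundary value problem is Shilnikov's \cite{Shi67}, and Gaussian approximation along exact orbits goes back to Kifer \cite{Kif74}. The matrices $Q(s)$ are a form of Levinson's asymptotic integration \cite{Lev48}. A Gaussian effective initial condition is used in linearizing coordinates in \cite{BC21a}. Section~\ref{sec:all} iterates a short time equidistribution estimate, as is done in \cite{BPG18}.

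In Section~\ref{sec:main} we change coordinates and derive Theorem~\ref{thm:main} and its corollaries from two local results. Section~\ref{sec:linear} contains linear estimates and proves the first of them. Section~\ref{sec:local} proves the second. Theorem~\ref{thm:all} is proved in Section~\ref{sec:all}, and Section~\ref{sec:networks} comments on heteroclinic networks.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

The positive constants $C,c,\kappa$ do not depend on $\eps$ and may change from line to line. We take $\eps$ small. A quantity is \emph{negligible}, or $O(\eps^\infty)$, if it is $O(\eps^p)$ for every $p$. All estimates are uniform in the parameters under discussion. We write $\BB(r)$ for the open ball of radius $r$ about $0$, and $\varphi(\Gamma,\cdot)$ for the centered Gaussian density with covariance $\Gamma$.

A continuous path $w$ is \emph{$a$-tame} if its increments over time intervals of length at most $1$ are bounded by $a$. Let $w$ be a stochastic integral against $W$ with a bounded integrand. By the exponential martingale inequality, for any fixed $\theta,C>0$,
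\begin{equation}\label{eq:tame}
\Pp\big(w\text{ is not $\theta L$-tame on }[0,CL]\big)=O(\eps^\infty).
\end{equation}

We first construct $Q$. The matrix $R(s)=\nabla b(S^sx_0)-A$ is $O(e^{-c_0s})$. Choose $c\in(0,c_0)$ such that $-c$ is not the real part of an eigenvalue of $\mathrm{ad}:Z\mapsto AZ-ZA$. Let $P_<$ and $P_>$ be the spectral projections of $\mathrm{ad}$ to the left and right of $-c$. Put $G(u)=e^{u\,\mathrm{ad}}P_<$ for $u>0$ and $G(u)=-e^{u\,\mathrm{ad}}P_>$ for $u<0$. For large $s_0$, the map
\[
Z\mapsto\int_{s_0}^\infty G(\cdot-r)R(r)(I+Z(r))\,dr
\]
is a contraction in the norm $\sup_{s\ge s_0}e^{cs}|Z(s)|$. Its fixed point gives a solution $Q=I+Z$ of \eqref{eq:Q}. Since $Q(s)e^{sA}$ solves a linear equation, $Q$ extends to $s\ge0$ and is invertible.

Fix a smooth $\chi:\R^d\to[0,1]$ equal to $1$ on $\BB(1)$ and to $0$ outside $\BB(2)$. For $\delta\in(0,1)$, put
\begin{align*}
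g(s,y)&=\chi(y/\delta)\,Q(s)^{-1}\big(b(S^sx_0+Q(s)y)-b(S^sx_0)-\nabla b(S^sx_0)Q(s)y\big),\\
\varsigma(s,y)&=Q(s)^{-1}\sigma\big(S^sx_0+\chi(y/\delta)Q(s)y\big),\qquad
g_\infty(y)=\chi(y/\delta)(b(y)-Ay).
\end{align*}
With constants independent of $\delta$, the function $\varsigma$ is bounded, $\varsigma$ and $\nabla g$ are Lipschitz in $y$, and
\begin{equation}\label{eq:g}
\begin{gathered}
g(s,0)=0,\qquad |\nabla g(s,y)|+|\varsigma(s,y)-\varsigma(s,0)|\le C(|y|\wedge\delta),\\
|\nabla g(s,y)-\nabla g_\infty(y)|\le Ce^{-cs}.
\end{gathered}
\end{equation}
Let $Y$ solve
\[
dY_s=(AY_s+g(s,Y_s))\,ds+\eps\varsigma(s,Y_s)\,dW_s,\qquad Y_0=\eps Q(0)^{-1}x .
\]
By \eqref{eq:Q},
\begin{equation}\label{eq:XY}
X_s=S^sx_0+Q(s)Y_s\quad\text{until $Y$ leaves }\BB(\delta).
\end{equation}
We take $\delta$ so small that $\BB(\delta)$ and all the sets $S^sx_0+Q(s)\BB(\delta)$ lie in $\cD$. Finitely many further smallness conditions are imposed in Sections~\ref{sec:linear} and~\ref{sec:local}. Let $\Omega_\eps$ be the event that $\int\varsigma(s,Y_s)\,dW_s$ is $L$-tame on $[0,\bar\alpha L]$. Its complement has negligible probability.

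Define the covariances
\[
\Sigma_s=\int_s^\infty e^{-(r-s)A}\pi_k\varsigma(r,0)\,\big(e^{-(r-s)A}\pi_k\varsigma(r,0)\big)^\top dr
\]
on $E_k$. They are continuous in $s$ and converge to $\Sigma$. If $\Sigma_s$ were singular, so would be $\Sigma_r$ for every $r>s$, contrary to (N). Hence $c\le\Sigma_s\le C$ for all $s$. In particular, $\psi_j(x,\cdot)$ exists, and it is bounded and Lipschitz uniformly in $x$.

Given $j$ and $\bar\alpha$, fix
\begin{equation}\label{eq:gap}
\rho_{j+1}<\beta_-<1/\bar\alpha,\qquad \max(\beta_-,3\rho_j/4)<\beta_+<\rho_j,\qquad \kappa_0=(1-\beta_-\bar\alpha)/4 .
\end{equation}
Let $S_\infty^s$ be the flow of $Ay+g_\infty(y)$. We use the strong unstable manifold theorem \cite[Section 5]{HPS77} in the following form. For small $\delta$, the manifold $\cW_j$ of $S_\infty$ is the image of a $C^1$, globally Lipschitz map $\iota:E_j\to\R^d$. This map satisfies $\pi_j\iota(z)=z$ and $\iota(0)=0$, its derivative at $0$ is the inclusion, and
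\begin{equation}\label{eq:iota}
|S_\infty^{-s}\iota(z)|\le C|z|e^{-\beta_+s},\qquad s\ge0,
\end{equation}
with $C$ independent of $\delta$. On this graph we compute \eqref{eq:m-Theta} with $S_\infty$. Near $0$ this agrees with the original definition. By Lemma~\ref{lem:manifold}, $m_j$ has a density $\varrho(z)$ in the chart $\iota$, locally bounded above and away from zero.

The two local results are as follows. They are proved in Sections~\ref{sec:linear} and~\ref{sec:local}.

\begin{lemma}\label{lem:path}
Let $t\le\bar\alpha L$ and $y_s=y_0+\int_0^s(Ay_r+g(r,y_r))\,dr+\eps w_s$ on $[0,t]$. Suppose that $w$ is $L$-tame and $|(I-\pi_j)y_0|\le\eps^{1-\kappa_0}$. Put $z=\pi_jy_t$. Then for $s\le t$, with constants independent of $\delta$,
\begin{align}
|y_s|&\le C\big(\eps^{1-\kappa_0}e^{\beta_-s}+|z|e^{-\beta_+(t-s)}\big),\label{eq:apriori}\\
|y_s-S_\infty^{s-t}\iota(z)|&\le C\big(\eps^{3\kappa_0}+|z|e^{-ct}\big).\label{eq:shadow}
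\end{align}
\end{lemma}

Let $F^+_\eta(y)$ and $F^-_\eta(y)$ denote the supremum and the infimum of a function $F$ over $y+\BB(\eta)$.

\begin{theorem}\label{thm:local}
Assume {\rm(N)}. There is $\kappa>0$ such that, for $\eta=\eps^\kappa$, all $x,t$ in \eqref{eq:range}, and all Borel $F:\R^d\to[0,1]$ vanishing outside $\BB(1)$,
\[
\int_{E_j}F^-_\eta(\iota z)\,p(z)\,dz-\eta\ \le\ \eps^{d_j}e^{\Lambda_jt}\,\E F(Y_t)\ \le\ \int_{E_j}F^+_\eta(\iota z)\,p(z)\,dz+\eta,
\]
where $p(z)=\psi_j\big(x,\eps^{-1}e^{-tA}\Theta_j(\iota z)\big)\varrho(z)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with a reduction that uses (E) but not (T). Let $r_1=\delta/(8C)$, where $C\ge1$ works in both \eqref{eq:iota} and \eqref{eq:apriori}. Put $\cU=\{y:|\pi_jy|<r_1,\ |y|<\delta\}$. By \eqref{eq:apriori}, on $\Omega_\eps$ and for $s\le\bar\alpha L$,
\begin{equation}\label{eq:inside}
|\pi_jY_s|\le r_1\quad\Longrightarrow\quad\max_{r\le s}|Y_r|<\delta .
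\end{equation}
In that case \eqref{eq:XY} holds up to time $s$, and $\tau>s$.

The set $\iota(\{|z|=r_1\})$ is a compact subset of $\cW_j\setminus\{0\}$. By (E), there is $T_1$ such that every orbit starting on it gets to distance $c$ from $\cD$ before time $T_1$. Every orbit in $\cW_j\setminus\{0\}$ crosses this set, so
\begin{equation}\label{eq:T1}
\cW_j\cap\{T>T_1\}\subset\iota(\{|z|<r_1\}).
\end{equation}
With \eqref{eq:scaling}, this gives
\begin{equation}\label{eq:m-tail}
m_j(T>s)=e^{-\Lambda_js}m_j(T>0)<\infty .
\end{equation}

Let $t'=t-T_1$ and $\zeta=\inf\{s:|\pi_jY_s|=r_1\}$. On $\Omega_\eps$, Gronwall's inequality gives $\zeta\ge cL$. Therefore, on $\Omega_\eps\cap\{\zeta\le t'\}$, relations \eqref{eq:shadow} and \eqref{eq:XY} place $X_\zeta$ within $\eps^\kappa$ of $\iota(\{|z|=r_1\})$. The strong Markov property, \eqref{eq:tame} and Gronwall's inequality now show that $\Pp(\zeta\le t',\tau>t)$ is negligible. Together with \eqref{eq:inside}, this gives
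\begin{equation}\label{eq:sandwich}
\Pp(Y_t\in\cU)-O(\eps^\infty)\le\Pp(\tau>t)\le\Pp(Y_{t'}\in\cU)+O(\eps^\infty).
\end{equation}
By the Markov property at time $t'$, it also gives
\[
\E[F(X_\tau);\tau>t]=\E\tilde F(Y_{t'})+O(\eps^\infty),\qquad
\tilde F(y)=\ONE_\cU(y)\,u\big(S^{t'}x_0+Q(t')y\big).
\]
Here $u(y)=\E_y[F(X_\tau);\tau>T_1]$, and the subscript is the starting point.

We apply Theorem~\ref{thm:local} to $\tilde F$ at time $t'$, decreasing $\kappa$ so that $|S^{t'}x_0|+|Q(t')-I|\le\eta$. The functions $\tilde F^\pm_\eta(\iota z)$ vanish for $|z|>r_1+C\eta$. Fix a small $\kappa'>0$, and call $z$ \emph{good} if
\[
|z|<r_1-C\eta,\qquad T(\iota z)\le\kappa'L,\qquad |T(\iota z)-T_1|>\eps^{\kappa'}.
\]
By \eqref{eq:m-tail}, the other points with $|z|\le r_1+C\eta$ have measure $O(\eta+\eps^{\kappa'\Lambda_j}+\eps^{\kappa'})$.

Let $z$ be good, and start the diffusion within $C\eta$ of $\iota z$. If $\kappa'$ is small enough, Gronwall's inequality and \eqref{eq:tame} keep it within $\eps^{2\kappa'}$ of the orbit of $\iota z$ until time $\kappa'L+1$, except with negligible probability. Then (T) gives $|\tau-T(\iota z)|+|X_\tau-q(\iota z)|\le C\eps^{2\kappa'}$. Hence
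\[
\tilde F^\pm_\eta(\iota z)=\ONE_{T(\iota z)>T_1}F(q(\iota z))+O(\eps^{2\kappa'}).
\]
Since $p$ is bounded on bounded sets, we conclude from \eqref{eq:T1} that
\[
\eps^{d_j}e^{\Lambda_jt'}\E[F(X_\tau);\tau>t]=\int_{\cW_j\cap\{T>T_1\}}F(q(z))\,\psi_j\big(x,\eps^{-1}e^{-t'A}\Theta_j(z)\big)\,m_j(dz)+O(\eps^\kappa).
\]
The substitution $z\mapsto S^{T_1}z$ and \eqref{eq:scaling} turn this into \eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:power} and~\ref{cor:mikami}]
Let $t=\alpha L+r$ with $1/\rho_j<\alpha<\bar\alpha<1/\rho_{j+1}$. Then $\eps^{-d_j}e^{-\Lambda_jt}=\eps^{\mu(\alpha)}e^{-\Lambda_jr}$. Also $\eps^{-1}e^{-tA}\Theta_j=O(\eps^\kappa)$ on $\{T>0\}$. This proves the formula in Corollary~\ref{cor:power}. The conditional limit follows by taking ratios for different $r$ and $F$.

Theorem~\ref{thm:local} with $F=\ONE_\cU$ and \eqref{eq:sandwich} give the two-sided bound in Corollary~\ref{cor:mikami}. For the remaining $\alpha$, relation \eqref{eq:mikami} follows because $\Pp(\tau>\alpha L)$ is monotone in $\alpha$ and at most $1$, while $\mu$ is continuous and vanishes on $(0,1/\rho_1]$.
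\end{proof}

\section{Linear equations with a spectral gap}\label{sec:linear}

We call $\beta_-<\beta_+$ a \emph{gap} if no eigenvalue of $A$ has real part in $[\beta_-,\beta_+]$. Let $\pi_\pm$ be the spectral projections for the two sides of the gap, with ranges $E_\pm$. The constants $\delta_0,C$ in the next two lemmas depend only on $A$ and the gap.

\begin{lemma}\label{lem:dich}
Let $y_s=y_0+\int_0^s(Ay_r+f_r)\,dr+w_s$ on $[0,t]$, with $w$ continuous and $|f_r|\le\delta_0|y_r|$. Suppose that, for some $\beta\in[\beta_-,\beta_+]$, we have $|w_{r'}-w_r|\le ae^{\beta r}$ whenever $r\le r'\le r+1$. Then
\[
|y_s|\le C\big(e^{\beta_-s}|\pi_-y_0|+e^{-\beta_+(t-s)}|\pi_+y_t|+ae^{\beta s}\big).
\]
\end{lemma}

\begin{proof}
We may assume $a>0$. Let $\omega(s)$ be the expression in parentheses. Put $G(u)=e^{uA}\pi_-$ for $u>0$ and $G(u)=-e^{uA}\pi_+$ for $u<0$. Variation of constants gives
\[
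y_s=e^{sA}\pi_-y_0+e^{-(t-s)A}\pi_+y_t+\int_0^tG(s-r)(f_r\,dr+dw_r).
\]
For every $\beta'\in[\beta_-,\beta_+]$ we have $|G(u)|\le Ce^{\beta'u-c|u|}$. Hence $\int_0^t|G(s-r)|\omega(r)\,dr\le C\omega(s)$. Integrating by parts on unit intervals bounds the $dw$ integral by $Cae^{\beta s}$. So $\sup|y|/\omega\le C+C\delta_0\sup|y|/\omega$, and the claim follows for small $\delta_0$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $R_s$ be continuous matrices with $|R_s|\le\delta_0$ on $[0,t]$, and let $\Phi(t,s)$ be the propagator of $\dot y=(A+R_s)y$. Then $\pi_+\Phi(t,s)=M_s\Pi_s$, where $M_s$ is an automorphism of $E_+$ and $\Pi_s=\pi_++H_s$ with $H_s=\pi_+H_s\pi_-$. With $B_s=(A+\Pi_sR_s)|_{E_+}$,
\begin{equation}\label{eq:MPi}
\dot M_s=-M_sB_s,\qquad \dot\Pi_s=B_s\Pi_s-\Pi_s(A+R_s),\qquad M_t=I,\quad \Pi_t=\pi_+ .
\end{equation}
Moreover, if $H'$ corresponds to another such family $R'$, then for $s\le r\le t$,
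\begin{equation}\label{eq:MH}
|M_s^{-1}M_r|\le Ce^{-\beta_+(r-s)},\qquad
|H_s-H'_s|\le C\int_s^te^{-(\beta_+-\beta_-)(u-s)}|R_u-R'_u|\,du .
\end{equation}
In particular, this bounds $|H_s|$, since $R'=0$ gives $H'=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:dich}, a solution on $[s,t]$ with $\pi_-y_s=0$ and $\pi_+y_t=0$ vanishes. So $M_s=\pi_+\Phi(t,s)|_{E_+}$ is invertible, and we can define $\Pi_s=M_s^{-1}\pi_+\Phi(t,s)$. Equations \eqref{eq:MPi} follow from $\partial_s\Phi=-\Phi(A+R_s)$.

For $v\in E_-$, let $y$ solve $\dot y=(A+R')y$ with $y_s=v-H'_sv$. Then $\pi_+y_t=0$, and Lemma~\ref{lem:dich} gives $|y_u|\le Ce^{\beta_-(u-s)}|v|$. At $u=s$ this gives $|H'_s|\le C$, and likewise $|H_s|\le C$. Thus $|B_s-A|_{E_+}|\le C\delta_0$. The matrix $M_s^{-1}M_r$ solves $\partial_sU=B_sU$ with $U=I$ at $s=r$, so Gronwall's inequality yields the first bound in \eqref{eq:MH}. Finally, integrating the derivative of $M_u\Pi_uy_u$ over $[s,t]$, we get
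\[
(H_s-H'_s)v=\Pi_sy_s=\int_s^tM_s^{-1}M_u\Pi_u(R_u-R'_u)y_u\,du .
\]
This gives the second bound.
\end{proof}

By an \emph{orbit} we now mean a solution of $\dot\gamma_s=A\gamma_s+g(s,\gamma_s)$, and we write $\gamma_t=\hat S^t\gamma_0$. For small $\delta$, Lemma~\ref{lem:adjoint} applies along any orbit with $R_s=\nabla g(s,\gamma_s)$. For fixed $v\in E_-$, the derivative of $u\mapsto\pi_+\hat S^t(u+v)$ on $E_+$ is $M_0$, and its inverse is bounded uniformly in $u$. By Hadamard's global inverse function theorem, this map is a diffeomorphism of $E_+$. So there is exactly one orbit with prescribed $\pi_-\gamma_0$ and $\pi_+\gamma_t$. By \eqref{eq:MPi}, the Jacobian is
\begin{equation}\label{eq:Jac}
\det M_0=\exp\Big(t\tr A|_{E_+}+\int_0^t\tr(\Pi_sR_s|_{E_+})\,ds\Big).
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:path}]
Use the gap \eqref{eq:gap}. Lemma~\ref{lem:dich} with $a=\eps L$ and $\beta=\beta_-$ gives \eqref{eq:apriori}.

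For \eqref{eq:shadow}, let $\gamma^*_s=S_\infty^{s-t}\iota(z)$. Apply Lemma~\ref{lem:dich} to $y-\gamma^*$ with $f_r=g(r,y_r)-g(r,\gamma^*_r)$. Taking $c\le\beta_+-\beta_-$ in \eqref{eq:g}, we bound the remaining drift by
\[
|g(r,\gamma^*_r)-g_\infty(\gamma^*_r)|\le C|z|e^{-cr-\beta_+(t-r)}\le C|z|e^{-(c+\beta_-)t}e^{\beta_-r}.
\]
So we may take $a=\eps L+C|z|e^{-(c+\beta_-)t}$ and $\beta=\beta_-$. The boundary data satisfy $\pi_+(y_t-\gamma^*_t)=0$ and $|\pi_-(y_0-\gamma^*_0)|\le\eps^{1-\kappa_0}+C|z|e^{-\beta_+t}$. Since $\eps^{1-\kappa_0}e^{\beta_-t}\le\eps^{3\kappa_0}$, the claim follows.
\end{proof}

\section{Proof of Theorem \ref{thm:local}}\label{sec:local}

The first lemma moves all the randomness into the initial condition. Put $y=Q(0)^{-1}x$ and $V=y+\mathcal N$, where $\mathcal N$ is a centered Gaussian vector in $E_k$ with covariance $\Sigma_0$. Then $\pi_jV$ has density $\psi_j(x,\cdot)$.

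\begin{lemma}\label{lem:gauss}
Let $t\le\bar\alpha L$, $|y|\le\eps^{-1/4}$ and $\eta=\eps^{1/2}$. For $F$ as in Theorem~\ref{thm:local},
\[
(1-\eps^\kappa)\,\E F^-_\eta(\hat S^t(\eps V))-O(\eps^\infty)\le\E F(Y_t)\le(1+\eps^\kappa)\,\E F^+_\eta(\hat S^t(\eps V))+O(\eps^\infty).
\]
\end{lemma}

\begin{proof}
In this proof only, we use a gap with $0<\beta_-<\beta_+<\rho_k$ and $\beta_-\bar\alpha\le1/100$. Thus $E_+=E_k$. For $z\in E_k$, let $\gamma=\gamma^z$ be the orbit with $\pi_-\gamma_0=\eps\pi_-y$ and $\pi_+\gamma_t=z$. Let $M,\Pi,H,B$ be the associated matrices, and put
\[
\Delta_s=(Y_s-\gamma_s)/\eps,\qquad Z_s=\Pi_s\Delta_s .
\]
By \eqref{eq:MPi} and the Lipschitz bounds on $\nabla g$ and $\varsigma$,
\begin{equation}\label{eq:Z}
dZ_s=\big(B_sZ_s+O(\eps|\Delta_s|^2)\big)ds+\big(\Pi_s\varsigma(s,\gamma_s)+O(\eps|\Delta_s|)\big)dW_s .
\end{equation}
On $\Omega_\eps$, Lemma~\ref{lem:dich} on $[0,s]$ gives $\max_{r\le s}|\Delta_r|\le C(|\pi_+\Delta_s|+\eps^{-1/50})$. We have $\pi_+\Delta_s=Z_s-H_s\Delta_s$ and $|H_s|\le C\delta$. So for small $\delta$,
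\begin{equation}\label{eq:DeltaZ}
\max_{r\le s}|\Delta_r|\le C\big(|Z_s|+\eps^{-1/50}\big)\quad\text{for all $s\le t$, on }\Omega_\eps .
\end{equation}

We now build a test function for $Z$. Let $a_s=\Pi_s\varsigma(s,\gamma_s)(\Pi_s\varsigma(s,\gamma_s))^\top$, and let $\Gamma_s$ solve
\[
\dot\Gamma_s=B_s\Gamma_s+\Gamma_sB_s^\top-a_s,\qquad\Gamma_t=\Sigma_t .
\]
The matrix $\Sigma_s$ solves the same equation with $A,\pi_+,0$ in place of $B_s,\Pi_s,\gamma_s$. Hence $\Gamma-\Sigma$ solves it with terminal value $0$ and with a forcing term $O(|H_s|+|\gamma_s|\wedge\delta)$ in place of $a_s$. By \eqref{eq:MH} and \eqref{eq:g},
\begin{equation}\label{eq:Gamma}
|\Gamma_s-\Sigma_s|\le C\int_s^te^{-c(r-s)}(|\gamma_r|\wedge\delta)\,dr .
\end{equation}
For small $\delta$, therefore, $c\le\Gamma_s\le C$. Define
\[
G(s,\xi)=\varphi(\Gamma_s,\xi)/\det M_s=\varphi(M_s\Gamma_sM_s^\top,M_s\xi).
\]
Note that $M_s\Gamma_sM_s^\top=\Sigma_t+\int_s^tM_ra_rM_r^\top dr$. So $G(s,\xi)$ is the expectation of $\varphi(\Sigma_t,Z_t)$ given $Z_s=\xi$ for the equation \eqref{eq:Z} without its error terms. Consequently,
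\[
\partial_sG+B_s\xi\cdot\nabla G+\tfrac12\tr(a_s\nabla^2G)=0 .
\]
We also have $G\le Ce^{-c|\xi|^2}$ and $|\nabla G|+|\xi|\,|\nabla G|+|\nabla^2G|\le C(1+|\xi|)^2G$, with $|\nabla G|\le C(1+|\xi|)G$. By It\^o's formula, the drift of $G_s:=G(s,Z_s)$ is at most $C\eps(1+|\Delta_s|)^3G_s$ in absolute value.

Let $\vartheta=\inf\{s:|\Delta_s|\ge\eps^{-1/20}\}$. Before $\vartheta$, this drift is at most $C\eps^{17/20}G_s$. Since $t\le\bar\alpha L$, we obtain $\E G_{t\wedge\vartheta}=(1+O(\eps^{1/2}))G_0$. On $\Omega_\eps\cap\{\vartheta\le t\}$, estimate \eqref{eq:DeltaZ} shows that $|Z_\vartheta|$ and $|Z_t|$ are both at least $c\eps^{-1/20}$. So $G_\vartheta$ and $G_t$ are negligible on this event. As $G$ is bounded, we conclude that, uniformly in $z$,
\begin{equation}\label{eq:beam}
\E\,\varphi\Big(\Sigma_t,\frac{\pi_+Y_t-z}{\eps}\Big)=(1+O(\eps^{1/2}))\,\frac{\varphi(\Gamma_0,\Delta_0)}{\det M_0}+O(\eps^\infty).
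\end{equation}

It remains to integrate over $z$. The measure $\eps^{-d_k}\varphi(\Sigma_t,(\pi_+Y_t-z)/\eps)\,dz$ has mass one, and its mass outside $\{|z-\pi_+Y_t|\le\eps L\}$ is negligible. For $z$ in this set, \eqref{eq:DeltaZ} gives $|Y_t-\gamma^z_t|<\eta$ on $\Omega_\eps$. Thus, up to negligible errors, $\E F(Y_t)$ lies between the two integrals
\[
\int F^\pm_\eta(\gamma^z_t)\,\eps^{-d_k}\,\E\,\varphi\Big(\Sigma_t,\frac{\pi_+Y_t-z}{\eps}\Big)dz .
\]
Only bounded $z$ contribute to them. Insert \eqref{eq:beam} and substitute $\gamma^z_0=\eps(y+v)$, $v\in E_k$. Then $\Delta_0=-v$ and $dz=\eps^{d_k}\det M_0\,dv$. The integrals become
\[
(1+O(\eps^{1/2}))\int F^\pm_\eta\big(\hat S^t(\eps(y+v))\big)\,\varphi(\Gamma_0,v)\,dv+O(\eps^\infty),
\]
where $\Gamma_0$ depends on $v$. The region $|v|>L$ contributes negligibly. If $|v|\le L$, then $|\gamma_r|\le C\eps^{3/4}e^{Cr}$, and \eqref{eq:Gamma} gives $|\Gamma_0-\Sigma_0|\le\eps^\kappa$. Hence $\varphi(\Gamma_0,v)=(1+O(\eps^\kappa L^2))\varphi(\Sigma_0,v)$ there, which proves the lemma.
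\end{proof}

The next two lemmas are deterministic. We return to the gap \eqref{eq:gap}, so that $E_+=E_j$, and $z\in E_j$ ranges over a fixed bounded set. Put $R^*_s=\nabla g_\infty(S^s_\infty\iota z)$ for $s\le0$. Let $\Pi^*_s$ be given by Lemma~\ref{lem:adjoint} for $R^*$, with terminal time $0$.

\begin{lemma}\label{lem:manifold}
The limits in \eqref{eq:m-Theta} exist. We have $|\Theta_j(\iota z)|\le C|z|$, and for some $c_1\in(0,\rho_j/2)$,
\begin{equation}\label{eq:Theta}
\pi_jS_\infty^{-h}\iota(z)=e^{-hA}\Theta_j(\iota z)+O(e^{-(\rho_j+c_1)h}),\qquad h\ge0 .
\end{equation}
In the chart $\iota$, the measure $m_j$ has density
\[
\varrho(z)=\exp\Big(-\int_{-\infty}^0\tr(\Pi^*_sR^*_s|_{E_j})\,ds\Big).
\]
\end{lemma}

\begin{proof}
Let $z_h=S_\infty^{-h}\iota(z)$ and $\pi=\pi_j-\pi_{j-1}$. By \eqref{eq:iota}, $|g_\infty(z_h)|\le C|z|^2e^{-2\beta_+h}$, and $2\beta_+>3\rho_j/2$. So the derivative $-e^{hA}\pi g_\infty(z_h)$ of $e^{hA}\pi z_h$ is integrable. This gives the existence of $\Theta_j$, the bound on it, and
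\[
\pi z_h-e^{-hA}\Theta_j(\iota z)=\int_h^\infty e^{(s-h)A}\pi g_\infty(z_s)\,ds=O(e^{-2\beta_+h}).
\]
If $j>1$, variation of constants also gives $\pi_{j-1}z_h=O(e^{-(\rho_j+c_1)h})$ for $c_1<\min(\rho_{j-1}-\rho_j,\rho_j/2)$. This proves \eqref{eq:Theta}.

The inverse of $z\mapsto\pi_jz_h$ has derivative $M^*_{-h}\Pi^*_{-h}\nabla\iota(\pi_jz_h)$. As $h\to\infty$, the product of the last two factors tends to the identity, because $\nabla\iota(0)$ is the inclusion and $\Pi^*$ is bounded. By \eqref{eq:Jac}, $e^{\Lambda_jh}/\det M^*_{-h}\to\varrho(z)$. Both limits are locally uniform, which proves the claim on $m_j$. The flow carries the definitions from a neighborhood of $0$ to all of $\cW_j$.
\end{proof}

\begin{lemma}\label{lem:transport}
There is $\kappa>0$ with the following property. Let $t$ satisfy \eqref{eq:range}, and let $\gamma$ be an orbit with $|\pi_-\gamma_0|\le\eps^{1-\kappa_0}$ and $\pi_j\gamma_t=z$. Then
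\[
\gamma_t=\iota(z)+O(\eps^\kappa),\qquad
\frac{e^{\Lambda_jt}}{\det M_0}=\varrho(z)+O(\eps^\kappa),\qquad
\pi_j\gamma_0=e^{-tA}\Theta_j(\iota z)+O(\eps^{1+\kappa}).
\]
\end{lemma}

\begin{proof}
Let $\gamma^*_s=S_\infty^{s-t}\iota(z)$. Since $t$ is comparable to $L$, estimate \eqref{eq:shadow} gives $\max_s|\gamma_s-\gamma^*_s|\le Ce^{-c_2t}$ for some $c_2>0$. This proves the first claim.

By \eqref{eq:g} and \eqref{eq:iota},
\[
|R_s-R^*_{s-t}|\le Ce^{-c_2t}+C\min\big(e^{-cs},e^{-\beta_+(t-s)}\big)\le\eps^\kappa .
\]
By \eqref{eq:MH}, also $|\Pi_s-\Pi^*_{s-t}|\le C\eps^\kappa$. The second claim follows from \eqref{eq:Jac}, since the part of the integral in $\varrho$ over $(-\infty,-t]$ is $O(e^{-\beta_+t})$.

For the third claim, put $\theta=\min(1/2,c_2/(\rho_j+c_1))$ and $h=\theta t$. By \eqref{eq:Theta},
\[
\pi_j\gamma_{t-h}=e^{-hA}\Theta_j(\iota z)+O(e^{-(\rho_j+c_1)h}).
\]
Variation of constants gives
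\[
\pi_j\gamma_0=e^{-(t-h)A}\pi_j\gamma_{t-h}-\int_0^{t-h}e^{-rA}\pi_jg(r,\gamma_r)\,dr .
\]
For any $\rho'\in(\beta_-,\rho_j)$ we have $|e^{-rA}\pi_j|\le Ce^{-\rho'r}$. Using $|g(r,\gamma_r)|\le C|\gamma_r|^2$, the bound \eqref{eq:apriori}, and $2\beta_+>\rho_j+c_1$, we obtain
\[
|\pi_j\gamma_0-e^{-tA}\Theta_j(\iota z)|\le C\big(e^{-\rho'(t-h)-(\rho_j+c_1)h}+\eps^{2-2\kappa_0}e^{\beta_-t}\big).
\]
The last term is at most $\eps^{1+2\kappa_0}$. For $\rho'$ close to $\rho_j$, the first is at most $e^{-(\rho_j+c_1\theta/2)t}$. This is at most $\eps^{1+\kappa}$ for $t\ge(1/\rho_j-\kappa)L$ if $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Given $\pi_-V=v$, the vector $\pi_jV$ is Gaussian with a fixed nondegenerate covariance. Its density $\phi(\cdot\,|\,v)$ is bounded and Lipschitz uniformly in $v$ and $x$, and $\E\phi(\cdot\,|\,\pi_-V)=\psi_j(x,\cdot)$. If $\kappa<\kappa_0$, the event $|\pi_-V|>\eps^{-\kappa_0}$ has negligible probability.

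For $|v|\le\eps^{-\kappa_0}$, let $\gamma$ be the orbit with $\pi_-\gamma_0=\eps v$ and $\pi_j\gamma_t=z$. For a bounded Borel function $f$, a change of variables gives
\[
\E\big[f(\hat S^t(\eps V))\,\big|\,\pi_-V=v\big]=\int_{E_j}f(\gamma_t)\,\phi\big(\eps^{-1}\pi_j\gamma_0\,\big|\,v\big)\,\frac{dz}{\eps^{d_j}\det M_0}.
\]
Take $f=F^\pm_{\sqrt\eps}$, so that only bounded $z$ contribute. By Lemma~\ref{lem:transport},
\[
\phi\big(\eps^{-1}\pi_j\gamma_0\,\big|\,v\big)\frac{e^{\Lambda_jt}}{\det M_0}=\phi\big(\eps^{-1}e^{-tA}\Theta_j(\iota z)\,\big|\,v\big)\varrho(z)+O(\eps^\kappa).
\]
The same lemma, with $\kappa$ decreased, gives $F^-_\eta(\iota z)\le f(\gamma_t)\le F^+_\eta(\iota z)$ for $\eta=\eps^\kappa$. Averaging over $v$ and applying Lemma~\ref{lem:gauss} completes the proof.
\end{proof}

\section{Extension to all times}\label{sec:all}

In this section we assume (H), which implies (N) and (E). We write $\Lambda=\Lambda_k$ and use a gap of the form $(-c,c)$, so that $\pi_+=\pi_k$. Let $\cT_tf(y)=\E_y[f(X_t);\tau>t]$ act on bounded Borel functions on $\cD$, with the supremum norm.

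\begin{theorem}\label{thm:spectral}
For small $\eps$ there are a number $\Lambda^\eps=\Lambda+O(\eps)$ and a rank one projection $\cP_\eps$ such that
\[
\|e^{\Lambda^\eps t}\cT_t-\cP_\eps\|\le\eps^{-C}e^{-ct},\qquad t\ge0 .
\]
In the example of Theorem~\ref{thm:all}, $\Lambda^\eps=\lambda-\eps\sqrt{\lambda/\pi}+o(\eps)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
We have $\E_y[F(X_\tau);\tau>t]=\cT_tu(y)$ with $u(y)=\E_yF(X_\tau)$. If $\bar\alpha$ is large, Theorem~\ref{thm:spectral} shows that $e^{\Lambda^\eps t}\cT_tu$ varies by at most $\eps$ over $t\ge\bar\alpha L$. For $\alpha L\le t\le\bar\alpha L$ we have $e^{(\Lambda^\eps-\Lambda)t}=1+O(\eps L)$ and $\eps^{-1}e^{-tA}\Theta_k=O(\eps^\kappa)$ on $\{T>0\}$. So on this interval \eqref{eq:all} follows from Theorem~\ref{thm:main}.
\end{proof}

We need three lemmas for Theorem~\ref{thm:spectral}. The first says that a surviving path spends the middle of its life near the origin.

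\begin{lemma}\label{lem:localize}
There are $C,c$ such that the following holds for $\theta\le1$ and any $X_0\in\cD$. If $\tau>t$ and $\int\sigma(X)\,dW$ is $\theta L$-tame on $[0,t]$, then
\begin{equation}\label{eq:loc1}
|X_s|\le C\big(e^{-cs}|X_0|+e^{-c(t-s)}|X_t|+\theta\eps L\big),\qquad s\le t .
\end{equation}
If also $|X_t|\le\eps L$, then
\begin{equation}\label{eq:loc2}
|X_t|\le C\big(e^{-ct}+|\pi_+X_t|+\theta\eps L\big).
\end{equation}
\end{lemma}

\begin{proof}
Choose $r_0$ with $|b(y)-Ay|\le\delta_0|y|$ on $\BB(r_0)$. By (H) and compactness, there is $T_2$ such that for every $y\in\overline\cD\setminus\BB(r_0)$ we have $\dist(S^sy,\cD)\ge c$ for some $|s|\le T_2$. Gronwall's inequality, applied to the path forward and backward in time, then gives $X_s\in\BB(r_0)$ for $s\in[T_2,t-T_2]$. It also gives $|X_s|\le C(|X_0|+\theta\eps L)$ for $s\le T_2$, and $|X_s|\le C(|X_t|+\theta\eps L)$ for $s\ge t-T_2$. Lemma~\ref{lem:dich} on $[T_2,t-T_2]$, with $\beta=0$, yields \eqref{eq:loc1}. If $|X_t|\le\eps L$ and $t\ge T_2$, the path lies in $\BB(r_0)$ on $[T_2,t]$, and Lemma~\ref{lem:dich} on this interval yields \eqref{eq:loc2}. For $t<T_2$, the bound \eqref{eq:loc2} is trivial.
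\end{proof}

We fix $\theta$ with $C\theta\le1/4$. By \eqref{eq:tame}, for $t=O(L)$ the tameness assumption fails only with negligible probability.

The second lemma compares laws in total variation without assuming ellipticity. The use of the area formula on finite-dimensional slices of Wiener space is classical, see \cite{BH91}.

\begin{lemma}\label{lem:TV}
Let $f_1,f_2$ be bounded by $\eta$ and $\eta$-Lipschitz, with $\eta$ small. Let
\[
dU=(AU+f_1(U))\,ds+(\sigma(0)+f_2(U))\,dW,\qquad U_0=y,
\]
and let $\bar U$ be the solution for $f_1=0$, $f_2=0$. The laws of $U_1$ and $\bar U_1$ are within $C\eta^{1/2}$ in total variation, uniformly in $y$.
\end{lemma}

\begin{proof}
Total variation is lower semicontinuous under weak convergence, so we may mollify and assume that $f_1,f_2$ are smooth. By (H), the covariance $J$ of $\bar U_1$ is invertible. Let $e(s)=J^{-1/2}e^{(1-s)A}\sigma(0)$ and $\xi=\int_0^1e\,dW$. Then $\xi$ has the standard Gaussian density $\phi$ on $\R^d$, and $\bar U_1=e^Ay+J^{1/2}\xi$.

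For $v\in\R^d$, let $U^v$ be the solution with $dW$ replaced by $dW+e(s)^\top v\,ds$. It has a version that is $C^1$ in $v$. Put $\Xi(v)=J^{-1/2}(U^v_1-e^Ay)=\xi+v+\cE(v)$, where
\[
\cE(v)=J^{-1/2}\int_0^1e^{(1-s)A}\big(f_1(U^v_s)\,ds+f_2(U^v_s)(dW_s+e(s)^\top v\,ds)\big).
\]
Let $K=\eta^{-1/(2d+2)}$ and $|v|\le K+1$. The linear equation for $\nabla_vU^v$ has bounded coefficients, so $\nabla_vU^v$ has bounded moments. By the Burkholder--Davis--Gundy inequality,
\begin{equation}\label{eq:E}
\|\cE(v)\|_{L^p}+\|\nabla\cE(v)\|_{L^p}\le C_p\eta K .
\end{equation}

Let $0\le f\le1$ be Borel. The Cameron--Martin formula gives $\E[f(\Xi(0))\phi(\xi-v)]=\E[f(\Xi(v))\phi(\xi+v)]$. We integrate this over $v$ and then use \eqref{eq:E} and the area formula:
\begin{align*}
\E f(\Xi(0))&\ge\E\int_{|v|\le K}f(\Xi(v))\,\phi(\xi+v)\,dv\\
&\ge\E\int_{|v|\le K}f(\Xi)\,\phi(\Xi)\,|\det\nabla\Xi|\,dv-C\eta K^{d+1}
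\ge\E\int_{\Xi(\{|v|\le K\})}f\phi-C\eta^{1/2}.
\end{align*}
Suppose that $|\xi|\le K/3$ and $\max_{|v|\le K}|\cE(v)|\le K/3$. Then $\Xi(\{|v|\le K\})\supset\BB(K/3)$, by Brouwer's theorem applied to $v\mapsto w-\xi-\cE(v)$ for $w\in\BB(K/3)$. By Morrey's inequality and \eqref{eq:E} with $p=d+1$, these two conditions fail with probability at most $C\eta^{1/2}$. Hence $\E f(\Xi(0))\ge\int f\phi-C\eta^{1/2}$. Applying this also to $1-f$ proves the lemma.
\end{proof}

Let $\cB=\{|y|\le\eps L\}$ and $n=\lfloor L/(4\Lambda)\rfloor$. Let $\Sigma^-=\int_0^\infty e^{sA}\pi_-\sigma(0)(e^{sA}\pi_-\sigma(0))^\top ds$, which is positive definite on $E_-$ by (H). Put
\[
h_0(y)=\varphi(\Sigma,\pi_+y),\qquad h(\eps y)=\ONE_{|y|\le L}\,h_0(y),\qquad
\ell(f)=\int_{|y|\le L}f(\eps y)\,\varphi(\Sigma^-,\pi_-y)\,dy .
\]
Here $dy$ is the product of the Lebesgue measures on $E_+$ and $E_-$, and the last factor is $1$ if $E_-=\{0\}$. We have $\ell(h)=1+O(\eps^\infty)$. The operator $\cP f=h\,\ell(f)/\ell(h)$ is a rank one projection of norm at most $CL^d$.

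\begin{lemma}\label{lem:rankone}
The operator $\cK=e^{\Lambda n}\ONE_\cB\cT_n\ONE_\cB$ satisfies $\|\cK-\cP\|\le\eps^\kappa$.
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:TV} with
\[
f_1(y)=\chi(y/L^2)\big(\eps^{-1}b(\eps y)-Ay\big),\qquad f_2(y)=\chi(y/L^2)\big(\sigma(\eps y)-\sigma(0)\big),\qquad\eta=C\eps L^4 .
\]
Start $U$ at $y$ and $X$ at $\eps y$, where $|y|\le L$. Then $X=\eps U$ until $U$ leaves $\BB(L^2)$.

The following holds up to negligible probability. If $\tau>n$ and $X_n\in\cB$, then $|X|\le C\eps L$ on $[0,n]$, by \eqref{eq:loc1}. If $|U_n|\le L$, then $|U|\le CL$ on $[0,n]$, by Lemma~\ref{lem:dich}. So for $f$ supported in $\cB$ with $|f|\le1$,
\[
\cT_nf(\eps y)=\E f(\eps U_n)+O(\eps^\infty)=\E f(\eps\bar U_n)+O(\eps^{1/3}).
\]
The last step uses Lemma~\ref{lem:TV} $n$ times.

The Gaussian vector $(e^{-nA}\pi_+\bar U_n,\pi_-\bar U_n)$ has mean $(\pi_+y,O(Le^{-cn}))$ and covariance $\mathrm{diag}(\Sigma,\Sigma^-)+O(e^{-cn})$. Hence the density of $\bar U_n$ at a point $y'$ with $|y'|\le L$ is
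\[
e^{-\Lambda n}\big(h_0(y)\,\varphi(\Sigma^-,\pi_-y')+O(Le^{-cn})\big).
\]
Since $e^{\Lambda n}\le\eps^{-1/4}$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
Let $t_1=Nn$, where the fixed integer $N$ is so large that $e^{-ct_1}\le\eps$ for the constant $c$ of Lemma~\ref{lem:localize}. Put
\[
\cM=e^{2\Lambda t_1}\cT_{2t_1},\qquad \cM_1=e^{\Lambda t_1}\cT_{t_1}\ONE_\cB,\qquad \cM_2=e^{\Lambda t_1}\ONE_\cB\cT_{t_1}.
\]
These operators have norm at most $\eps^{-C}$. By \eqref{eq:loc1}, a tame path that survives until $2t_1$ is in $\cB$ at time $t_1$. If it also starts and ends in $\cB$, then it is in $\cB$ at all times $n,2n,\dots,2t_1$. So Lemma~\ref{lem:rankone} gives, for some $\kappa_1>0$,
\[
\cM=\cM_1\cM_2+O(\eps^\infty),\qquad \cM_2\cM_1=\cK^{2N}+O(\eps^\infty)=\cP+O(\eps^{2\kappa_1}).
\]

Let $z\in\mathbb C$ satisfy $\dist(z,\{0,1\})\ge\eps^{\kappa_1}$. Then $\|(z-\cP)^{-1}\|\le CL^d\eps^{-\kappa_1}$. By a Neumann series, the same bound holds for every operator on the segment from $\cP$ to $\cM_2\cM_1$. The rank of a Riesz projection is constant along such a segment. So the spectrum of $\cM_2\cM_1$ in the disc $|z-1|<\eps^{\kappa_1}$ is one simple eigenvalue. The identity
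\[
(z-\cM_1\cM_2)^{-1}=z^{-1}\big(I+\cM_1(z-\cM_2\cM_1)^{-1}\cM_2\big)
\]
transfers these conclusions to $\cM_1\cM_2$, with the resolvent bound $\eps^{-C}$. A second Neumann series transfers them to $\cM$.

Let $z_\eps$ be the simple eigenvalue of $\cM$ near $1$, and let $\cP_\eps$ be its projection. The eigenvalue is real because $\cM$ commutes with complex conjugation. Integrating $z^i(z-\cM)^{-1}$ over the circle $|z|=\eps^{\kappa_1}$, we get
\begin{equation}\label{eq:powers}
\|\cM^i-z_\eps^i\cP_\eps\|\le\eps^{-C}\eps^{i\kappa_1},\qquad i\ge0 .
\end{equation}
So $\cP_\eps=\lim z_\eps^{-i}\cM^i$ is a positive operator commuting with the semigroup. Thus $\cT_t\cP_\eps$ is $\cP_\eps$ times a scalar in $[0,1]$, which is multiplicative in $t$ and positive at $2t_1$. This scalar is therefore $e^{-\Lambda^\eps t}$ for some $\Lambda^\eps$, and $z_\eps=e^{2(\Lambda-\Lambda^\eps)t_1}$. In particular, $(\Lambda^\eps-\Lambda)L=O(\eps^{\kappa_1})$. Since $t_1$ is comparable to $L$, writing $t=2it_1+s$ with $0\le s<2t_1$ in \eqref{eq:powers} proves the norm estimate.

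It remains to find $\Lambda^\eps-\Lambda$ to first order. For a suitable $y$, the functional $f\mapsto\cP_\eps f(y)$ is a nonzero limit of positive measures in total variation. Normalizing it gives a probability measure $\omega$ with $\omega\cT_t=e^{-\Lambda^\eps t}\omega$. We have
\[
e^{-2\Lambda^\eps t_1}=\omega\cT_{2t_1}1\le\omega\cT_{t_1}\ONE_\cB+O(\eps^\infty)\le\omega(\cB)+O(\eps^\infty),
\]
so $\omega(\cB)\ge\eps^C$. Let $\bar\omega=\omega(\cdot\,|\,\cB)$. By \eqref{eq:loc1}, $\cT_{t_1+n}\ONE_\cB=\cT_{t_1}\ONE_\cB\cT_n\ONE_\cB+O(\eps^\infty)$. Therefore, in total variation,
\begin{equation}\label{eq:qsd}
\bar\omega=e^{(\Lambda^\eps-\Lambda)n}\,\bar\omega\cK+O(\eps^\infty)=\bar\omega(h)\,\ell+O(\eps^\kappa).
\end{equation}
Comparing total masses gives $\bar\omega(h)\ge cL^{-d}$.

From now on we express $\bar\omega$ and $\ell$ in the variable $y=X/\eps$. Let $\cL_\eps$ be the generator of $X/\eps$, and let $\cL_0$ be the generator of $\bar U$. The identity $A\Sigma+\Sigma A^\top=\pi_+\sigma(0)(\pi_+\sigma(0))^\top$ gives $(\cL_0+\Lambda)h_0=0$. Hence
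\[
(\cL_\eps+\Lambda)h_0=\eps r_\eps,\qquad |r_\eps(y)|\le C(1+|y|)^3h_0(y).
\]
Let $f(y)=\chi(2y/L)h_0(y)$. Dynkin's formula and $\omega\cT_t=e^{-\Lambda^\eps t}\omega$ give $\bar\omega(\cL_\eps f)=-\Lambda^\eps\bar\omega(f)$.

The cutoff in $f$ matters only on the annulus $L/2\le|y|\le L$. By \eqref{eq:loc2} at time $t_1$, we have $|\pi_+y|\ge cL$ on this annulus, outside a set of negligible $\bar\omega$-measure. Where $|\pi_+y|\ge cL$, the function $h_0$ and its derivatives are negligible. So
\[
(\Lambda-\Lambda^\eps)\,\bar\omega(h_0)=\eps\,\bar\omega(r_\eps)+O(\eps^\infty).
\]
With \eqref{eq:qsd}, this yields $\Lambda-\Lambda^\eps=\eps\,\ell(r_\eps)+o(\eps)$, and $\ell(r_\eps)=O(1)$. In the example, $r_\eps(y)=\frac12|y|h_0''(y)$. Integration by parts gives $\ell(r_\eps)\to h_0(0)=\sqrt{\lambda/\pi}$.
\end{proof}

\section{Long stays and heteroclinic networks}\label{sec:networks}

We close with an informal comment. In the picture of \cite{BPG18,BCPG22}, a rare transition in a noisy heteroclinic network is prepared by a long stay near a saddle. Corollary~\ref{cor:power} gives the cost of such a stay in any dimension. It also shows that the stay changes the way the process leaves. As $\alpha$ crosses $1/\rho_j$, the conditional exit law moves from $\cW_{j-1}$ to the larger manifold $\cW_j$, so connections that are never used in typical passages become available.

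We locate the exit point only to within a small power of $\eps$. To pass through a chain of saddles one also needs its law transversally to $\cW_j$, down to the scale $\eps$. This is done in the plane in \cite{BCPG22}, and we do not prove it here.

\end{document}
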